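\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Splitting for long Euler products]{The splitting conjecture to order for long Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann hypothesis, Heap proved that the splitting conjecture of Gonek--Hughes--Keating holds to order for the $2k$th moment when the Euler product has length $X\le(\log T)^{2\sqrt{1+1/(2k)}-\epsilon}$. We extend this range to a power of $T$ for all $0<k<\pi/2$, and to a larger power of $\log T$ for all other $k>0$. If the Euler product is truncated smoothly, we obtain splitting to order for every $k>0$ in the whole range $2\le X\le T$. We also enlarge the range in which the fourth moment splits asymptotically.
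\end{abstract}

\maketitle

\section{Introduction}

Keating and Snaith \cite{KS} conjectured that the $2k$th moment of the Riemann zeta function on the critical line is asymptotic to $c_k(\log T)^{k^2}$, where $c_k$ is the product of an arithmetic factor and a random matrix factor. The hybrid model of Gonek--Hughes--Keating \cite{GHK} explains this product by factorising the zeta function itself.

For $X\ge2$ let $u$ be a smooth probability density supported in $[e^{1-1/X},e]$, and let $U(z)=\int u(x)E_1(z\log x)dx$, where $E_1$ is the exponential integral. The partial Euler and Hadamard products are
\[
P_X(s)=\exp\Big(\sum_{n\le X}\frac{\Lambda(n)}{n^s\log n}\Big),\qquad
Z_X(s)=\exp\Big(-\sum_\rho U((s-\rho)\log X)\Big),
\]
and $P_XZ_X$ approximates $\zeta$. We write $\langle F\rangle=\frac1T\int_T^{2T}F(t)dt$, and functions of $s$ are evaluated at $\frac12+it$ unless we say otherwise. The model rests on the following statement.

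\begin{conj}[Splitting conjecture, \cite{GHK}]\label{conj}
Fix $k>-1/2$. If $X,T\to\infty$ and $X\ll(\log T)^{2-\epsilon}$, then
\[
\av{|P_XZ_X|^{2k}}\sim\av{|P_X|^{2k}}\av{|Z_X|^{2k}}.
\]
\end{conj}

Gonek--Hughes--Keating proved this for $k=1,2$, and suggested that it may persist for $X=o(T)$. For general $k$ the closest earlier work is that of Heap \cite{H}. Assuming the Riemann hypothesis (RH), he showed that
\begin{equation}\label{split}
\av{|P_XZ_X|^{2k}}\asymp\av{|P_X|^{2k}}\av{|Z_X|^{2k}}
\end{equation}
for all $k>0$, provided that $X\le(\log T)^{\theta_k-\epsilon}$ with $\theta_k=2\sqrt{1+1/(2k)}$. Our first theorem enlarges this range for every $k$.

\begin{thm}\label{sharp thm}
Assume RH and fix $\epsilon,k>0$. For large $T$, \eqref{split} holds uniformly in the range
\[
2\le X\le
\begin{cases}
T^{\vartheta_k-\epsilon}&\text{if }k<\pi/2,\\
(\log T)^{1/\epsilon}&\text{if }k=\pi/2,\\
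(\log T)^{\frac{4k}{2k-\pi}-\epsilon}&\text{if }k>\pi/2,
\end{cases}
\qquad\text{where }\ \vartheta_k=\Big\lfloor\frac{\pi}{\pi-2k}\Big\rfloor^{-1}.
\]
The bound $\ll$ in \eqref{split} holds for every $k>0$ and all $2\le X\le T$.
\end{thm}

Thus we may take $X\le T^{1-\epsilon}$ when $k<\pi/4$ and $X\le T^{1/2-\epsilon}$ when $k<\pi/3$. For the sixth moment the exponent of $\log T$ rises from $2.16\ldots$ to $4.19\ldots$.

The remaining restrictions come entirely from the sharp cutoff in $P_X$. It is remarked in \cite{GHK} that the hybrid formula also holds with wider weights $u$, if the primes are weighted to match. Following Inoue \cite{In}, we treat the width as a separate parameter. Fix a smooth probability density $w$ supported in $[\frac12,1]$. For $Y\ge1$ let
\[
w_Y(v)=Yw(1-Y(1-v)),\qquad \phi_Y(y)=\int_y^\infty w_Y(v)dv,
\]
so that $w_Y$ is supported in $[1-\frac1{2Y},1]$. With $U_Y(z)=\int w_Y(v)E_1(vz)dv$, put
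\begin{align*}
P_{X,Y}(s)&=\exp\Big(\sum_{n\le X}\frac{\Lambda(n)}{n^s\log n}\phi_Y\Big(\frac{\log n}{\log X}\Big)\Big),\\
Z_{X,Y}(s)&=\exp\Big(-\sum_\rho U_Y((s-\rho)\log X)\Big).
\end{align*}
We also set $P_{X,\infty}=P_X$ and $Z_{X,\infty}=Z_X$. Throughout the paper,
\[
L=\frac{\log T}{\log X}.
\]

\begin{thm}\label{smooth thm}
Assume RH and fix $k,\nu>0$ with $(2k-\pi)\nu<\pi$. For large $T$,
\[
\av{|P_{X,Y}Z_{X,Y}|^{2k}}\asymp\av{|P_{X,Y}|^{2k}}\av{|Z_{X,Y}|^{2k}}
\]
uniformly for $2\le X\le T$ and $1\le Y\ll L^\nu$. In particular, for fixed $Y$ the moments split to order for every $k>0$ and every $2\le X\le T$.
\end{thm}

Heap also proved on RH that the fourth moment splits asymptotically for $X\le(\log T)^{\sqrt5-\epsilon}$. We replace $\sqrt5$ by $8/(4-\pi)=9.31\ldots$.

\begin{thm}\label{fourth thm}
Assume RH and let $X,T\to\infty$. The asymptotic in Conjecture \ref{conj} holds for $k=2$ when $X\le(\log T)^{8/(4-\pi)-\epsilon}$. With $P_{X,Y},Z_{X,Y}$ in place of $P_X,Z_X$, it holds for $k=2$ whenever $X=T^{o(1)}$, $Y\to\infty$ and $Y\le L^3$.
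\end{thm}

These theorems follow from estimates for mixed moments. For fixed $a,b\ge0$ write
\[
I(a,b)=\av{|P_{X,Y}|^{2a}|Z_{X,Y}|^{2b}},\qquad
\mc M=(\log X)^{a^2}L^{b^2},\qquad \kappa=\frac{2|a-b|}{\pi}.
\]
In the next three propositions we assume RH, $2\le X\le T$ and $1\le Y\le\infty$.

\begin{prop}\label{upper prop}
We have $I(a,b)\ll\mc M$ under either of the following conditions.
\begin{itemize}
\item[(A)] $\kappa<1$ and $X\le T^{1/m_0-\epsilon}$, where $m_0=\lfloor1/(1-\kappa)\rfloor$ and $\epsilon>0$ is fixed.
\item[(B)] $\min(Y,\sqrt X/L)\ll L^\nu$ for a fixed $\nu>0$ with $(\kappa-1)\nu<1$.
\end{itemize}
\end{prop}

\begin{prop}\label{lower prop}
We have $I(a,b)\gg\mc M$, with no further condition on $X$ or $Y$.
\end{prop}

\begin{prop}\label{fourth prop}
Suppose that $X,Y,L\to\infty$, where $Y=\infty$ is allowed, and that {\rm(B)} holds with $\kappa=4/\pi$. Then, with $\gamma_0$ denoting Euler's constant,
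\[
I(2,0)\sim\frac6{\pi^2}(e^{\gamma_0}\log X)^4,\qquad
I(0,2)\sim\frac1{12}\Big(\frac{\log T}{e^{\gamma_0}\log X}\Big)^4.
\]
\end{prop}

To deduce the theorems, note that $X\le(\log T)^\theta$ implies $\sqrt X/L\le L^{\theta/2-1+o(1)}$. For $\kappa=2k/\pi$ this gives (B) whenever $(2k-\pi)\theta<4k$. The splitting in Theorems \ref{sharp thm} and \ref{smooth thm} now follows from Propositions \ref{upper prop} and \ref{lower prop} with $(a,b)=(k,0),(0,k),(k,k)$. The last sentence of Theorem \ref{sharp thm} follows from Proposition \ref{lower prop}, the hybrid formula \eqref{hybrid} below, and Harper's bound $\langle|\zeta|^{2k}\rangle\ll(\log T)^{k^2}$ \cite{Ha}. Theorem \ref{fourth thm} follows from Proposition \ref{fourth prop}, \eqref{hybrid}, and Ingham's formula $\langle|\zeta|^4\rangle\sim(\log T)^4/2\pi^2$ \cite{I}.

Like Heap, we build on Soundararajan's majorisation of $\log|\zeta|$ by prime sums \cite{S}, on Harper's decomposition of these sums into blocks \cite{Ha}, and on the truncated exponentials of Radziwi\l\l\ \cite{R} and Radziwi\l\l--Soundararajan \cite{RS}. Three further points give the longer ranges.

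First, each of $|P_{X,1}|$ and $|Z_{X,1}|$ can be bounded from above by a shorter Euler product, just as $|\zeta|$ can. A related pointwise bound is in \cite[Theorem 2]{In}. Harper's method then applies to both factors for all $X\le T$, and it still works when a high power of another prime sum is inserted.

Second, we pass from the smooth cutoff to the sharp one through an intermediate width $1/H$ that depends on $t$. The zeros show that $\log|P_{X,H}|$ differs from $\log|P_{X,1}|$ by at most about $\pi^{-1}L\log H$. A bound of this shape, with an unspecified constant, follows from \cite[Theorem 1]{In}. What is left of $\log P_X$ is a sum over primes close to $X$, with variance $O(1/H)$. It exceeds $L$ only on a proportion of about $(HL)^{-L}$ of $[T,2T]$ or less. We take the first dyadic $H$ for which this sum is $O(L)$. The loss $H^{2kL/\pi}$ then competes with the gain $(HL)^{-L}$, which accounts for the threshold $\pi/2$ and for our exponents.

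Third, for the lower bound we use a weight like that of Heap--Soundararajan \cite{HS}, but apply Jensen's inequality in place of H\"older's. This treats all $a,b\ge0$ at once.

\begin{rem}
We do not prove \eqref{split} for the sharp cutoff with all $k$ and all $X\le T$, nor the asymptotic for general $k$. The first of these would require a new pointwise estimate. By Proposition \ref{lower prop} and Harper's bound, \eqref{split} implies $\langle|P_X|^{2k}\rangle\ll(\log X)^{k^2}$. Since $\log P_X(\frac12+it)$ has derivative $O(\sqrt X)$, it follows that $|P_X|^{2k}\ll T^2$ on $[T,2T]$. So if \eqref{split} held for every $k$ with a given $X=X(T)\le T$, we would have
\[
\max_{T\le t\le2T}\Re\sum_{p\le X}p^{-1/2-it}\le o(\log T).
\]
For $X\ge(\log T)^{2+\epsilon}$, the best bound known to us on RH is $O(\log T)$; see \cite[Section 2.2]{In}.
\end{rem}

Section \ref{zeros sec} contains the pointwise estimates, and section \ref{tools sec} the mean value estimates. Propositions \ref{upper prop}, \ref{lower prop} and \ref{fourth prop} are proved in sections \ref{upper sec}, \ref{lower sec} and \ref{fourth sec}.

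\section{Bounds for prime sums in terms of zeros}\label{zeros sec}

From now on we assume RH and write the non-trivial zeros as $\frac12+i\gamma$. We always take $t\in[T,2T]$, and may suppose that $t$ is not an ordinate. We fix $0<\eta\le1/100$, small in terms of $a,b,\epsilon,\nu$, and then a constant $L_*$, large in terms of $a,b,\eta$. Finally $T$ is large. Implied constants, and the positive constants $c$ and $C$, may depend on these fixed parameters and on $w$. Let
\[
S_{x,H}(t)=\log P_{x,H}(\tfrac12+it)
\]
be the Dirichlet polynomial in the definition of $P_{x,H}$.

Let $u$ be any smooth probability density supported in $[e^{1/2},e]$, with $U$ defined as before, and let $x\ge2$. It is shown in \cite[Section 2]{GHK} that
\begin{multline*}
\log\zeta(s)=\sum_{n\ge2}\frac{\Lambda(n)}{n^s\log n}\int_{n^{1/\log x}}^\infty u(v)dv-\sum_\rho U((s-\rho)\log x)\\
+U((s-1)\log x)-\sum_{m\ge1}U((s+2m)\log x).
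\end{multline*}
Since $|E_1(z)|\le e^{-\Re z}/|\Im z|$, the second line is $O(\sqrt x/T)$ at $s=\frac12+it$, uniformly in $u$. When $x=X$ and $u$ is supported in $[e^{1-1/X},e]$, removing the weight from the first sum costs $O(X^{-1/2}\log X)$. Hence
\begin{equation}\label{hybrid}
|P_{X,Y}Z_{X,Y}|=|\zeta|\exp\big(O(X^{-1/2}\log X)\big)\qquad(2\le X\le T,\ 1\le Y\le\infty).
\end{equation}
Moreover $\Re E_1(iy)=-\mathrm{Ci}(|y|)$, where $\mathrm{Ci}$ is the cosine integral. So for $1\le H<\infty$,
\begin{equation}\label{Z sum}
\log|Z_{x,H}|=\sum_\gamma K_H((t-\gamma)\log x),\qquad K_H(y)=\int w_H(v)\,\mathrm{Ci}(v|y|)dv.
\end{equation}

\begin{lem}\label{K lem}
For $y\ne0$ and $\lambda,H\ge1$ we have
\begin{gather}
K_1(y)\le\frac{C}{1+y^2},\qquad K_1(y)-K_1(\lambda y)\le\frac C{1+y^2},\label{K one}\\
|K_H(y)-K_1(y)|\le\frac{\mathbf 1_{1\le|y|<H}}{|y|}+\frac C{1+y^2}+\frac{CH}{H^2+y^2}.\label{K two}
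\end{gather}
\end{lem}

\begin{proof}
For $|y|\le1$ we have $K_H(y)=\log|y|+O(1)$. For $|y|\ge1$, the expansion $\mathrm{Ci}(v)=\sin v/v+O(v^{-2})$ gives
\[
K_H(y)=\frac1{|y|}\int w_H(v)\frac{\sin(v|y|)}{v}dv+O(y^{-2}).
\]
The integral is at most $1+1/H$ in modulus, and it is $O(H/|y|)$ by partial integration. Thus $|K_H(y)|\le1/|y|+O(y^{-2})$ for $1\le|y|<H$, and $K_H(y)\ll H/y^2$ for $|y|\ge H$. This proves \eqref{K two} and the first bound in \eqref{K one}. It also proves the second bound when $\lambda|y|\ge1$. When $\lambda|y|<1$, the difference there is $-\log\lambda+O(1)$.
\end{proof}

As in \cite{GG}, we count zeros by putting a band-limited majorant into the explicit formula. Write $\hat g(\xi)=\int g(y)e^{-i\xi y}dy$. We fix an even function $g$, with $\hat g$ supported in $[-\Delta,\Delta]$ for some $\Delta=\Delta(\eta)\ge1$, such that
\[
g(y)\asymp\frac1{1+y^2},\qquad g(y)\ge\frac1{|y|}\ \ (1\le|y|\le2),\qquad\int g\le(2+\eta)\log2.
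\]
To construct it, take an even, continuous, compactly supported majorant $g_0$ of $\mathbf 1_{1\le|y|\le2}/|y|$ with $\int g_0<(2+\eta)\log2$. Let $\mc K_\Delta(y)=(1-\cos\Delta y)/(\pi\Delta y^2)$ be the Fej\'er kernel. Then $g=g_0*\mc K_\Delta+\delta\mathbf 1_{[-1,1]}*\mc K_1$ works if we take $\delta$ small and then $\Delta$ large. This $g$ is entire, with $g(z)\ll e^{\Delta|\Im z|}/(1+|z|^2)$.

For $j\in\mathbb Z$ let
\[
x_j=X^{2^j},\qquad L_j=\frac{\log T}{\log x_j}=2^{-j}L,\qquad S_j=S_{x_j,1},\qquad B_j=S_j-S_{j-1},
\]
where $S_j=0$ if $x_j<2$. Since $\phi_1$ is non-increasing, $B_j$ has non-negative coefficients. They are supported on $x_j^{1/4}<n\le x_j$. We also put
\[
N_j(t)=\sum_\gamma g((t-\gamma)\log x_j),\qquad
D_j(t)=\frac1{\pi\log x_j}\sum_{n\le x_j^\Delta}\frac{\Lambda(n)}{n^{1/2+it}}\,\hat g\Big(\frac{\log n}{\log x_j}\Big).
\]
Define the integer $J$, which may be negative, by $L_*\le L_J<2L_*$. Let $\tau=\tau(t)$ be the largest $j\le J$ such that
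\begin{equation}\label{good}
|B_i(t)|\le L_i^{3/4}\quad\text{and}\quad|D_i(t)|\le L_i^{3/4}\qquad\text{for all }i\le j.
\end{equation}
These two inequalities are trivially true when $x_i\le4$. Hence $\tau$ exists and $x_\tau\ge2$.

\begin{lem}\label{N lem}
If $j\le\tau$ and $\log x_j\ge1/T$, then $N_j\le(1+\eta)\frac{\log2}{\pi}L_j$. If $j\ge\tau$, then $N_j\ll L_\tau$.
\end{lem}

\begin{proof}
Let $j\le\tau$ and $h(z)=g((z-t)\log x_j)$. The Guinand--Weil formula \cite[Lemma 1]{GG} reads
\[
N_j=h(\tfrac i2)+h(-\tfrac i2)+\frac1{2\pi}\int h(v)\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iv}2\Big)-\log\pi\Big)dv-\Re D_j.
\]
We may assume $L_*\ge\Delta$, and then $h(\pm\frac i2)=O_\eta(1)$. On writing $v=t+y/\log x_j$, the bracket is at most $\log T+O(\log(2+|y|))$. Therefore
\[
N_j\le\Big(1+\frac\eta2+o(1)\Big)\frac{\log2}\pi L_j+L_j^{3/4}+O_\eta(1).
\]
The first claim follows since $L_j\ge L_*$ is large. For $j\ge\tau$ we have $N_j\ll N_\tau$, because $g(y)\asymp(1+y^2)^{-1}$. This gives the second claim.
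\end{proof}

\begin{lem}\label{edge lem}
For $1\le H\le\sqrt X$ we have
\[
|\Re(S_{X,H}-S_{X,1})|\le\frac{1+\eta}\pi L\log H+C(L+L_\tau).
\]
\end{lem}

\begin{proof}
Let $r\ge0$ be the least integer with $2^r\ge H$. The right side of \eqref{K two} is at most
\[
\sum_{0\le i<r}2^{-i}g(2^{-i}y)+Cg(y)+C2^{-r}g(2^{-r}y).
\]
Hence, by \eqref{hybrid} and \eqref{Z sum},
\[
|\Re(S_{X,H}-S_{X,1})|\le\sum_{0\le i<r}2^{-i}N_{-i}+C(1+N_0+2^{-r}N_{-r}).
\]
Since $\log x_{-r}\gg T^{-1/2}$, Lemma \ref{N lem} gives $2^{-i}N_{-i}\le(1+\eta)\frac{\log2}\pi L+C2^{-i}L_\tau$ for $0\le i\le r$. Summing over $i$ completes the proof.
\end{proof}

\section{Some mean value estimates}\label{tools sec}

Let $f$ be the random completely multiplicative function whose values $f(p)$ are independent and uniform on the unit circle. If $A(t)=\sum_{n\le N}a(n)n^{-1/2-it}$, we call the $a(n)$ the coefficients of $A$, and we write $A(f)=\sum_{n\le N}a(n)f(n)/\sqrt n$. The Montgomery--Vaughan theorem \cite{MV} states that
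\begin{equation}\label{MVT}
\av{|A|^2}=(1+O(N/T))\sum_{n\le N}\frac{|a(n)|^2}n=(1+O(N/T))\,\E|A(f)|^2.
\end{equation}
By a \emph{prime sum} we mean a Dirichlet polynomial $D$ whose coefficients $d(n)$ are supported on prime powers. For such a sum we set
\[
d_p=\sum_{r\ge1}\frac{|d(p^r)|}{p^{r/2}},\qquad\|D\|=\Big(\sum_pd_p^2\Big)^{1/2}+\sum_p\frac{d_p}{\sqrt p}.
\]
Mertens' estimates give $\|B_j\|,\|D_j\|\ll1$ for all $j$. The constants in this section do not depend on $L_*$.

\begin{lem}\label{short lem}
Let $1\le H\le\sqrt X$. Let $D$ be a prime sum with coefficients $O(1)$ supported on $X^{1-1/(2H)}<n\le X$. Then $\|D\|^2\ll1/H$ and $D(t)\ll1+\sqrt X/H$.
\end{lem}

\begin{proof}
Put $y=X^{1-1/(2H)}$. We claim that $\sum_{y<p\le X}1/p\ll1/H$ and $y^{-1/2}\ll1/H$. If $H\le\log X$, this follows from Mertens' theorem and $y\ge\sqrt X$. If $H>\log X$, then $y\ge X-h$ with $h=X\log X/(2H)$. Here $\sqrt X\ll h\le X/2$, and the claim follows from the Brun--Titchmarsh inequality.

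The claim shows that the primes contribute acceptably to both bounds. The higher powers of $p$ contribute $O(\min(1/p,y^{-1/2}))$ to $d_p$, and occur only for $p\le\sqrt X$. They therefore add $O(y^{-1/4})$ to $\|D\|$ and $O(1)$ to $D(t)$.
\end{proof}

\begin{lem}\label{tilt lem}
Let $G$ be a prime sum with real coefficients $\beta(n)=O(1)$. Then
\[
\E e^{2\Re G(f)}\asymp\exp\Big(\sum_p\frac{\beta(p)^2}p\Big).
\]
Let $\E_G$ denote expectation for the probability measure with density proportional to $e^{2\Re G(f)}$. For every prime sum $D$ and integer $m\ge1$,
\[
\E_G|D(f)|^{2m}\le(Cm\|D\|^2)^m.
\]
This also holds if $D$ is an absolutely convergent sum over the powers of finitely many primes.
\end{lem}

\begin{proof}
The factor of $e^{2\Re G(f)}$ that depends on $f(p)$ is $\asymp1$ and has mean $1+\beta(p)^2/p+O(p^{-3/2})$. This gives the first claim. Under $\E_G$ the $f(p)$ remain independent, with densities $1+O(p^{-1/2})$. The part of $D(f)$ that depends on $f(p)$ is bounded by $d_p$ and has mean $O(d_p/\sqrt p)$. So $\E_GD(f)\ll\|D\|$. By Hoeffding's inequality, the $2m$th moment of $|D(f)-\E_GD(f)|$ is at most $(Cm\sum_pd_p^2)^m$.
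\end{proof}

For an integer $\ell\ge1$ let $e_\ell(z)=\sum_{r=0}^\ell z^r/r!$. Since $|e_\ell(z)-e^z|\le e^{|z|}|z|^{\ell+1}/(\ell+1)!$, we have
\begin{equation}\label{trunc}
|e_\ell(z)e^{-z}-1|\le e^{-\ell}\qquad(|z|\le\ell/10).
\end{equation}
Using $|e_\ell(z)|\le e^{|z|}$ when $|z|>\ell/10$, we deduce that for all complex $z$,
\begin{equation}\label{trunc upper}
\log|e_\ell(z)|\le\Re z+20(1+|z|^2)/\ell.
\end{equation}

\begin{lem}\label{major lem}
Let $A_i$ be finitely many prime sums with non-negative coefficients, and suppose that $G=\sum_iA_i$ has coefficients $O(1)$. Let $R=\prod_ie_{\ell_i}(\pm A_i)$, with any signs and any $\ell_i\ge1$. For all prime sums $D,D'$ and integers $m,m'\ge0$,
\[
\E\big|R(f)D(f)^mD'(f)^{m'}\big|^2\le(Cm\|D\|^2)^m(Cm'\|D'\|^2)^{m'}\,\E e^{2\Re G(f)},
\]
with the convention $0^0=1$.
\end{lem}

\begin{proof}
Replace $R$ by $e^G$, and replace the coefficients of $D$ and $D'$ by their moduli. No coefficient of the product decreases in modulus, so by Parseval's identity the mean square does not decrease. Now apply the Cauchy--Schwarz inequality for $\E_G$ and Lemma \ref{tilt lem}.
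\end{proof}

\section{The upper bound: Proof of Proposition \ref{upper prop}}\label{upper sec}

\subsection{The smooth cutoff}
Let $F=|P_{X,1}|^{2a}|Z_{X,1}|^{2b}$. Put $c_i=a$ for $i\le0$ and $c_i=b$ for $i>0$. For $j\le J$ define
\[
\ell_j=\lceil L_j^{4/5}\rceil,\qquad G_j=\sum_{i\le j}c_iB_i,\qquad R_j=\prod_{i\le j}e_{\ell_i}(c_iB_i).
\]
Only finitely many of these $B_i$ are non-zero. We take $L_*$ so large that $\sum_{i\le J}\ell_i/L_i\le\eta/2$, that $c_iL_i^{3/4}\le\ell_i/10$ for $i\le J$, and that $\sum_{i\le J}e^{-\ell_i}\le1/2$. Then $R_j$ has length at most $T^{\eta/2}$. By \eqref{trunc},
\begin{equation}\label{R approx}
\tfrac12\le|R_je^{-G_j}|\le2\qquad\text{whenever }|B_i|\le L_i^{3/4}\text{ for all }i\le j.
\end{equation}

The coefficients of $G_j$ are non-decreasing in $j$ and lie in $[0,\max(a,b)]$. The coefficient $\beta(p)$ of $G_J$ satisfies
\begin{equation}\label{beta}
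\beta(p)=a\quad\text{for }p\le\min(X,x_J)^{1/2},\qquad\beta(p)=b\quad\text{for }X<p\le x_J^{1/2}.
\end{equation}
Since $\log x_J\asymp\log T$ and $X\le T$, Lemma \ref{tilt lem} gives
\begin{equation}\label{G mean}
\E e^{2\Re G_j(f)}\ll\E e^{2\Re G_J(f)}\asymp\mc M.
\end{equation}

\begin{lem}\label{weighted lem}
Fix $A\ge0$. Let $D$ be a prime sum of length $z$, and let $m\ge0$ be an integer with $z^m\le T^{1-\eta}$. Then, uniformly for $2\le X\le T$,
\[
\av{Fe^{AL_\tau}|D|^{2m}}\ll\mc M\,(Cm\|D\|^2)^m.
\]
\end{lem}

\begin{proof}
Suppose that $\tau(t)=j$. We use \eqref{hybrid}, \eqref{Z sum}, \eqref{K one} and Lemma \ref{N lem}. If $j\ge0$, then $\log|P_{X,1}|=\Re S_0$ and
\[
\log|Z_{X,1}|=\Re(S_j-S_0)+\log|Z_{x_j,1}|+O(1)\le\Re(S_j-S_0)+CL_j.
\]
If $j<0$, then $\log|Z_{X,1}|\le CN_0\ll L_j$. With $y_\gamma=(t-\gamma)\log x_j$ we also have
\[
\log|P_{X,1}|=\Re S_j+\sum_\gamma\big(K_1(y_\gamma)-K_1(2^{-j}y_\gamma)\big)+O(1)\le\Re S_j+CL_j.
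\]
In both cases \eqref{R approx} gives
\[
F\le e^{2\Re G_j+CL_j}\ll e^{CL_j}|R_j|^2.
\]

As $L_J\ll1$, the set where $\tau=J$ contributes acceptably by \eqref{MVT}, Lemma \ref{major lem} and \eqref{G mean}. If $\tau=j<J$, then $|D'|>L_{j+1}^{3/4}$ for some $D'\in\{B_{j+1},D_{j+1}\}$. We insert the factor $(|D'|/L_{j+1}^{3/4})^{2m'}$, where $m'=\lfloor\eta L_{j+1}/(2\Delta)\rfloor$, and extend the integral to $[T,2T]$. The polynomial $R_jD^mD'^{m'}$ has length at most $T$. So the same three results bound the contribution by $\mc M(Cm\|D\|^2)^m$ times
\begin{equation}\label{saving}
e^{CL_j}\big(Cm'L_{j+1}^{-3/2}\big)^{m'}\ll\exp(CL_j-cL_j\log L_j).
\end{equation}
Since $L_j=2^{J-j}L_J$, the sum of these bounds over $j<J$ is $O(1)$.
\end{proof}

\subsection{Sharpening the cutoff}
For $1\le H\le Y$ let $\mc T_H=S_{X,Y}-S_{X,H}$. This is a prime sum with coefficients in $[0,1]$, supported on $X^{1-1/(2H)}<n\le X$. By \eqref{hybrid},
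\begin{equation}\label{compare}
|P_{X,Y}|^{2a}|Z_{X,Y}|^{2b}\asymp Fe^{2(a-b)\Re\mc T_1}\le Fe^{\pi\kappa|\Re\mc T_1|}.
\end{equation}
Proposition \ref{upper prop} therefore follows from the next lemma. The two extra terms in the exponent are for use in section \ref{fourth sec}.

\begin{lem}\label{main lem}
If {\rm(A)} or {\rm(B)} holds, then
\[
\av{F\exp\big(\pi\kappa|\Re\mc T_1|+L_\tau+\min(|\mc T_1|,L)\big)}\ll\mc M.
\]
\end{lem}

\begin{proof}
Let $H^*=\min(Y,\max(1,\sqrt X/L))$, so that $1\le H^*\le\sqrt X$. There is a constant $C_0\ge1$ such that $|\mc T_{H^*}|\le C_0L$ for all $t$. Indeed, $\mc T_{H^*}=0$ if $H^*=Y$, and otherwise this follows from Lemma \ref{short lem}.

Let $r^*\ge0$ be the least integer with $2^{r^*}\ge H^*$, and put $H_r=\min(2^r,H^*)$. For $0\le r\le r^*$ let $\mc E_r$ be the set of $t$ for which $r$ is the least index with $|\mc T_{H_r}(t)|\le C_0L$. These sets partition $[T,2T]$.

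We split $\mc E_0$ into the sets where $V\le|\mc T_1|<V+1$, for integers $0\le V\le C_0L$. On each we apply Lemma \ref{weighted lem} with $D=\mc T_1$ and $m=\lfloor V/(2C_0)\rfloor\le L/2$. The contribution of $\mc E_0$ is then
\[
\ll\mc M\Big(1+\sum_{V\ge1}e^{CV}(C/V)^{\lfloor V/(2C_0)\rfloor}\Big)\ll\mc M.
\]

Now let $t\in\mc E_r$ with $r\ge1$. Since $\mc T_1=\mc T_{H_r}+S_{X,H_r}-S_{X,1}$, Lemma \ref{edge lem} gives
\[
\pi\kappa|\Re\mc T_1|\le(1+\eta)\kappa Lr\log2+C(L+L_\tau).
\]
On the other hand $|\mc T_{H_{r-1}}|>L$, while $\|\mc T_{H_{r-1}}\|^2\ll2^{-r}$ by Lemma \ref{short lem}. We insert the factor $(|\mc T_{H_{r-1}}|/L)^{2m}$ with $m=\lfloor(1-\eta)L\rfloor$. By Lemma \ref{weighted lem}, the contribution of $\mc E_r$ is
\[
\ll\mc M\,e^{CL}2^{(1+\eta)\kappa Lr}\Big(\frac{Cm}{2^rL^2}\Big)^m.
\]
It remains to show that
\begin{equation}\label{r sum}
e^{CL}L^{-m}\sum_{1\le r\le r^*}2^{r((1+\eta)\kappa L-m)}\ll1.
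\end{equation}

Suppose that (A) holds. For small $\eta$ we have $m\ge m_0\ge1$, and so
\[
(1+\eta)\kappa L\le\frac{1+\eta}{1-\eta}\,\kappa(m+1)\le\frac{1+\eta}{1-\eta}\cdot\frac{\kappa(m_0+1)}{m_0}\,m.
\]
Here $\kappa(m_0+1)<m_0$, because $m_0+1>1/(1-\kappa)$. So for small $\eta$ the sum in \eqref{r sum} is bounded by a fixed convergent geometric series. As $e^{CL}L^{-m}\ll1$ for $L\ge1$, this proves \eqref{r sum}.

Suppose that (B) holds, so that $2^{r^*}\ll L^\nu$. Put $\mu=(1+\eta)\max(\kappa,1)-1+\eta>0$. Then $(1+\eta)\kappa L-m\le\mu L+1$, and the left side of \eqref{r sum} is
\[
\ll e^{CL}L^{(\mu\nu-1+\eta)L}.
\]
Since $(\kappa-1)\nu<1$, we have $\mu\nu<1-\eta$ for small $\eta$. Again \eqref{r sum} follows.
\end{proof}

\section{The lower bound: Proof of Proposition \ref{lower prop}}\label{lower sec}

Let $\mc F=|P_{X,Y}|^{2a}|Z_{X,Y}|^{2b}$ and $W=|R_J|^2$. By Lemma \ref{tilt lem} and Chebyshev's inequality, the probability under $\E_{G_J}$ that $|B_i(f)|>L_i^{3/4}$ for some $i\le J$ is $O(L_*^{-3/2})$. The constant here is independent of $L_*$, so we may assume that this probability is at most $1/2$. Then \eqref{R approx} and \eqref{G mean} give $\E|R_J(f)|^2\gg\mc M$. Together with \eqref{MVT} and Lemma \ref{major lem}, this shows that $\langle W\rangle\asymp\mc M$.

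Jensen's inequality gives
\[
\langle\mc F\rangle\ge\langle W\rangle\exp\Big(\frac{\langle W\log(\mc F/W)\rangle}{\langle W\rangle}\Big).
\]
It is therefore enough to prove that
\begin{equation}\label{two bounds}
\av{W(\log W-2\Re G_J)}\le C\mc M,\qquad\av{W(\log\mc F-2\Re G_J)}=O(\mc M).
\end{equation}
By \eqref{trunc upper}, \eqref{MVT} and Lemma \ref{major lem}, the first mean is at most
\[
C\sum_{i\le J}\frac1{\ell_i}\av{W(1+|B_i|^2)}\ll\mc M.
\]

For the second mean, let $G(s)$ and $R(s)=\sum_{n\le N}r(n)n^{-s}$ be the polynomials $G_J$ and $R_J$ regarded as functions of $s=\frac12+it$, where $N=T^{\eta/2}$. The $r(n)$ are real, and $r(n)\ll\sqrt{N\mc M}\ll N$. Put
\[
\mc L(s)=b\log\zeta(s)+(a-b)\log P_{X,Y}(s)-G(s).
\]
By \eqref{hybrid}, we have $\log\mc F-2\Re G_J=2\Re\mc L(\frac12+it)+O(1)$. For $\Re s>1$ we may write $\mc L(s)=\sum\lambda(n)n^{-s}$, with $\lambda(n)=O(1)$ supported on prime powers. By \eqref{beta}, $\lambda(p)=0$ unless $X^{1/2}<p\le X$ or $p>x_J^{1/2}$. Hence the prime sum $\mc L_N$ formed from the terms $n\le N$ satisfies $\|\mc L_N\|\ll1$.

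We move the integral of $\mc L(s)R(s)R(1-s)$ over $[\frac12+iT,\frac12+2iT]$ to the line $\Re s=2$. This is allowed on RH, since the only singularities are logarithmic ones on the original segment. We have $\int_{1/2}^2|\log\zeta(\sigma+it)|d\sigma\ll\log T$ by \cite[Theorem 9.6(B)]{T}, and the rest of $\mc L$ is $O(\sqrt T)$. So the horizontal segments contribute $O(N^5\sqrt T)$. On $\Re s=2$ we integrate term by term, using $|\log(nh/h')|\gg1/N$ when $nh\ne h'$ and $h'\le N$. This gives
\[
\av{W\mc L}=\sum_{nh\le N}\frac{\lambda(n)r(h)r(nh)}{nh}+O(N^6T^{-1/2})=\E\big[\mc L_N(f)|R_J(f)|^2\big]+o(1).
\]
The expectation is $O(\mc M)$ by the Cauchy--Schwarz inequality and Lemma \ref{major lem}. This proves \eqref{two bounds}, and with it Proposition \ref{lower prop}.

\section{Asymptotics for the fourth moment: Proof of Proposition \ref{fourth prop}}\label{fourth sec}

\subsection{The Euler product}
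Since $L\to\infty$, we have $J\ge0$. Write $S=S_{X,Y}=\mc T_1+\sum_{i\le0}B_i$, and define
\begin{gather*}
Q_\pm=e_{\ell_0}(\pm2\mc T_1)\prod_{i\le0}e_{\ell_i}(\pm2B_i),\qquad\mc P=\E e^{4\Re S(f)},\\
\Xi=L^{-3/2}|\mc T_1|^2+\sum_{i\le0}L_i^{-3/2}(|B_i|^2+|D_i|^2).
\end{gather*}
The polynomials $Q_\pm$ have length $T^{o(1)}$ and are supported on $X$-smooth numbers. Let $\mc G$ be the set of $t$ with $\tau\ge0$ and $|\mc T_1|\le L^{3/4}$, so that $\Xi>1$ outside $\mc G$. By \eqref{trunc},
\begin{equation}\label{Q approx}
Q_\pm=(1+o(1))e^{\pm2S}
\end{equation}
for $t\in\mc G$. The same holds in the random model when $\Xi(f)\le1$. Outside $\mc G$ we have $L_\tau+\min(|\mc T_1|,L)\ge L^{3/4}$. So by \eqref{compare} and Lemma \ref{main lem}, the complement of $\mc G$ contributes $o((\log X)^4)$ to $I(2,0)$ and $o(L^4)$ to $I(0,2)$.

To evaluate $\mc P$, divide its factor at a prime $p\le X$ by $\E|1-f(p)/\sqrt p|^{-4}$. The quotient tends to $1$ for each fixed $p$. It is $1+O(p^{-3/2})$ for $p\le X^{1-1/(2Y)}$. It is $1+O(1/p)$ for the remaining primes, whose reciprocals sum to $o(1)$. Hence, by Mertens' theorem,
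\[
\mc P\sim\prod_{p\le X}\frac{1-p^{-2}}{(1-p^{-1})^4}\sim\frac6{\pi^2}(e^{\gamma_0}\log X)^4.
\]
By \eqref{MVT} and Lemmas \ref{tilt lem} and \ref{major lem}, each of $\langle|Q_+|^2\Xi\rangle$, $\E[|Q_+(f)|^2\Xi(f)]$ and $\E[e^{4\Re S(f)}\Xi(f)]$ is $O(L^{-3/2}\mc P)$. With \eqref{Q approx} this gives
\[
I(2,0)\sim\av{|Q_+|^2}\sim\E|Q_+(f)|^2\sim\mc P,
\]
which is the first assertion of the proposition.

\subsection{The Hadamard product: Reduction to a twisted moment}
We claim that
\begin{equation}\label{reduction}
I(0,2)=(1+o(1))\av{|\zeta|^4|Q_-|^2}+o(L^4).
\end{equation}
By \eqref{hybrid} and \eqref{Q approx}, it suffices to show that the complement of $\mc G$ contributes $o(L^4)$ to the mean on the right.

Suppose first that $\tau=j<0$. Then $|\zeta|^4\le e^{4\Re S_j+CL_j}$, by \eqref{hybrid}, \eqref{K one} and Lemma \ref{N lem}. Applying \eqref{trunc} to the factors of $Q_-$ with $i\le j$, we obtain
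\[
|\zeta|^4|Q_-|^2\ll e^{CL_j}\Big|e_{\ell_0}(-2\mc T_1)\prod_{j<i\le0}e_{\ell_i}(-2B_i)\Big|^2.
\]
We insert the same power of $D'$ as in \eqref{saving}, and use Lemma \ref{major lem} with $G=2(S-S_j)$. Here $\E e^{2\Re G(f)}\ll2^{4|j|}\le L_j^4$. The total contribution of these $t$ is
\[
\ll\sum_{j<0}\exp(CL_j-cL_j\log L_j)=o(1).
\]

Suppose next that $\tau\ge0$ and $|\mc T_1|>L^{3/4}$. Then
\[
|\zeta|^4|Q_-|^2\ll L^{-3/2}|Z_{X,1}|^4\,|\mc T_1e_{\ell_0}(-2\mc T_1)|^2.
\]
By Minkowski's inequality and Lemma \ref{weighted lem} with $(a,b)=(0,2)$, the mean of the right side is
\[
\ll L^{5/2}\Big(\sum_{0\le r\le\ell_0}\frac{2^r}{r!}(C(r+1))^{(r+1)/2}\Big)^2\ll L^{5/2}.
\]
This proves \eqref{reduction}.

\subsection{The Hadamard product: The main term}
For $\bal=(\alpha_1,\dots,\alpha_4)$ with $\alpha_i\ll1/\log T$, let
\begin{align*}
\zeta_\bal(t)&=\zeta(\tfrac12+\alpha_1+it)\zeta(\tfrac12+\alpha_2+it)\zeta(\tfrac12-\alpha_3-it)\zeta(\tfrac12-\alpha_4-it),\\
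\Omega_\bal&=\prod_{p\le X}\ \prod_{j=1,2}\Big(1-\frac{f(p)}{p^{1/2+\alpha_j}}\Big)^{-1}\prod_{j=3,4}\Big(1-\frac{\overline{f(p)}}{p^{1/2-\alpha_j}}\Big)^{-1},\\
\mc A(\bal)&=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+\alpha_i-\alpha_j)}{\zeta(2+\alpha_1+\alpha_2-\alpha_3-\alpha_4)}.
\end{align*}
Fix a smooth $\Phi\ge0$ supported in $[\frac12,4]$. We use the theorem of Hughes and Young \cite[Theorem 1.1]{HY}, with its finite Euler products written as expectations. For coprime $X$-smooth integers $h,h'$ with $hh'\le T^{1/10}$, it states that
\begin{equation}\label{HY}
\frac1T\int\Big(\frac h{h'}\Big)^{-it}\zeta_\bal(t)\Phi\Big(\frac tT\Big)dt=\sum_\omega c_\omega(\bal)\frac{\E[f(h)\overline{f(h')}\,\Omega_{\omega\bal}]}{\E\,\Omega_{\omega\bal}}+O(T^{-1/8}).
\end{equation}
Here $\omega$ runs over the six permutations of $\{1,2,3,4\}$ with $\omega(1)<\omega(2)$ and $\omega(3)<\omega(4)$, we write $\omega\bal=(\alpha_{\omega(1)},\dots,\alpha_{\omega(4)})$, and
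\[
c_\omega(\bal)=\frac{\mc A(\omega\bal)}T\int\Big(\frac t{2\pi}\Big)^{\alpha_{\omega(1)}+\alpha_{\omega(2)}-\alpha_1-\alpha_2}\Phi\Big(\frac tT\Big)dt.
\]
The integral and the main term in \eqref{HY} depend only on $h/h'$, so coprimality may be dropped.

\begin{lem}\label{Omega lem}
Uniformly for $\alpha_i\ll1/\log T$, we have $\E\,\Omega_\bal\sim\mc P$ and $\E[|Q_-(f)|^2\Omega_\bal]\sim1$.
\end{lem}

\begin{proof}
Write $\Omega_\bal=e^{4\Re S(f)+V}$ with $V=V_1(f)+\overline{V_2(f)}$, where $V_1$ and $V_2$ are absolutely convergent sums over the powers of the primes $p\le X$. Their coefficients at $p$ are $O(\log p/\log T)$ for $p\le X^{1-1/(2Y)}$, and $O(1)$ otherwise. The higher powers of $p$ contribute $O(1/p)$ to $d_p$, and this contribution tends to zero for each fixed $p$. Hence $\|V_1\|,\|V_2\|=o(1)$. Expanding the exponential and using Lemma \ref{tilt lem}, we find that $\E_{2S}e^V=1+o(1)$, which is the first claim. In the same way $\E e^{4|V|}=1+o(1)$, so that $V\to0$ in probability.

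The second expectation equals $\E[\mc Re^V]$, where $\mc R=|Q_-(f)e^{2S(f)}|^2$. Since $\E\,\Xi(f)=o(1)$, \eqref{Q approx} shows that $\mc R\to1$ in probability. Put $\delta=1/\ell_0+\sum_{i\le0}1/\ell_i=o(1)$. By \eqref{trunc upper}, convexity and Lemma \ref{tilt lem},
\[
\E\,\mc R^4\le\max_{A\in\{\mc T_1,B_0,B_{-1},\dots\}}\E\exp\big(C\delta(1+|A(f)|^2)\big)\ll1.
\]
Thus $\mc Re^V$ has bounded mean square and tends to $1$ in probability. Its mean therefore tends to $1$.
\end{proof}

On the torus $|\alpha_i|=3^i/\log T$ we have $c_\omega(\bal)\ll(\log T)^4$. We expand $|Q_-|^2$ and apply \eqref{HY}. The error terms are negligible, since the length and the coefficients of $Q_-$ are at most $T^{o(1)}$. Using Lemma \ref{Omega lem} and comparing with the case $h=h'=1$ of \eqref{HY}, we obtain
\[
\frac1T\int\zeta_\bal(t)\Big(|Q_-(t)|^2-\frac1{\mc P}\Big)\Phi\Big(\frac tT\Big)dt=o\Big(\frac{(\log T)^4}{\mc P}\Big)
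\]
uniformly on this torus. The left side is holomorphic in $\bal$, so by Cauchy's formula the same bound holds at $\bal=0$. We now approximate $\mathbf 1_{[1,2]}$ from above and below by functions $\Phi$, and apply Ingham's formula. This gives
\[
\av{|\zeta|^4|Q_-|^2}\sim\frac{(\log T)^4}{2\pi^2\mc P}\sim\frac1{12}\Big(\frac{\log T}{e^{\gamma_0}\log X}\Big)^4.
\]
Together with \eqref{reduction}, this completes the proof of Proposition \ref{fourth prop}.

\end{document}
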